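# Computing the best linear strategies in decentralized LQG systems with delayed sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best linear strategies for LQG systems with delayed sharing are known when the delay is one step or the system is quadratically invariant. We treat arbitrary plants and arbitrary finite delays. The best linear cost equals the centralized cost plus the minimum of an explicit sum of polynomials, each involving the local gains over a single delay window. The only Riccati equations are the two centralized ones. For fixed delay and fixed numbers of sensors and actuators, this gives a global approximation algorithm, polynomial in the plant order and the inverse accuracy, for finite and infinite horizons. Over an infinite horizon a best linear strategy exists, but it need not be time-invariant or even periodic, and any fixed period can lose an arbitrarily large factor. Whether the best linear cost is at most a given number is undecidable, even for two controllers with fixed delay and fixed dimensions. Hence no finite system of algebraic Riccati equations can characterize it. For general partial history sharing, we show that periodic strategies approach the best linear cost.

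## I. Introduction

Delayed sharing, introduced by Witsenhausen [2], models a network in which all data eventually reach all controllers. With a delay of two or more steps, controllers can signal through the plant, and nonlinear strategies may outperform linear ones [3], [6]. Linear strategies are nevertheless the natural class to implement. What is known about the best of them falls under three headings.

1. *Structure.* Mahajan and Nayyar [1] identified finite dimensional sufficient statistics. They fix the gains on local information and solve a centralized LQG problem for the rest. Their Riccati equations depend on the fixed gains, and they leave the choice of these gains open.

2. *Computation.* The problem is solved for a one-step delay [4], [5] and for quadratically invariant delay patterns [7], [8]. A recent dynamic program covers a class of partially nested systems [11]. Beyond these cases, Xu, Zhang and Başar [9] characterize the finite horizon solution by coupled forward and backward equations. Nguyen and Malikopoulos [10] describe those equations as intractable and the best linear controller as unknown, and they improve a given strategy by gradient descent.

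3. *Infinite horizon.* This problem is proposed at the end of [1], and [10] studies it among stationary strategies. Time-varying feedback is known to help when there are fixed modes [12]. Delayed sharing creates no fixed modes, so one might expect stationary strategies to suffice.

We answer the second and third questions, with no assumption on the sparsity of the plant. The main results are as follows:

1. both Riccati equations separate from the local gains, which solve a deterministic dynamic program (Theorems 1 and 2);
2. the global optimum can be approximated in polynomial time when the delay and the numbers of sensors and actuators are fixed (Theorem 3);
3. the best infinite horizon strategy can be aperiodic, and time-invariant strategies can be worse by any factor (Theorem 4); and
4. exact comparison of the best linear cost with a threshold is undecidable (Theorem 5).

Section III proves the first two results and Section IV the last two. Section V treats general partial history sharing.

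To our knowledge, ***this is the first polynomial time global method for delayed sharing beyond the convex cases.*** Theorem 5 shows that no exact method can replace it over the infinite horizon.

### Notation

We write $|\cdot|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|$ for the Frobenius norm. Also, $|u|_\Omega^2=u^\top\Omega u$, and $Y_{1:t}$ stands for $\operatorname{vec}(Y_1,\dots,Y_t)$. Signals with a nonpositive time index are zero.

## II. Problem formulation

### A. Model

A plant with $n$ controllers evolves as
$$X_{t+1}=AX_t+BU_t+W_t,\qquad Y_t=CX_t+V_t .$$
Here $X_t\in\mathbb R^{d_x}$, $U_t=\operatorname{vec}(U^1_t,\dots,U^n_t)\in\mathbb R^{d_u}$ and $Y_t=\operatorname{vec}(Y^1_t,\dots,Y^n_t)\in\mathbb R^{d_y}$. The vectors $X_1,W_t,V_t$ are independent, zero-mean and Gaussian, with covariances $\Sigma_x$, $\Sigma_w$ and $\Sigma_v\succ0$. The per-step cost is $\ell_t=X_t^\top QX_t+U_t^\top RU_t$, with $Q\succeq0$ and $R\succ0$.

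### B. Delayed sharing information structure

Controller $i$ remembers its own data and receives the observations and actions of controller $j\ne i$ with delay $k_{ij}\ge1$. Put $k_{ii}=0$. Delays are shortest path lengths in a strongly connected graph, so they are finite and $k_{il}\le k_{ij}+k_{jl}$. Fix $k\ge1$ with $k\ge\max k_{ij}$. At time $t$, every controller knows $(Y_{1:t-k},U_{1:t-k})$.

By the triangle inequality, a controller that knows an action also knows the observations from which it was computed. The linear strategies are therefore exactly those of the form
$$U_t=\sum_{s=1}^tK_{t,s}Y_s,\qquad K^{ij}_{t,s}=0\ \text{ whenever } t-s<k_{ij}.$$
We call $\theta_t=(K_{t,t},\dots,K_{t,t-k+1})$ the *local gains* at time $t$. They range over a fixed linear space. The remaining gains are unconstrained.

### C. Optimization problems

**Problem (P1).** Given $T$, minimize $\mathbb E\sum_{t=1}^T\ell_t$ over linear strategies.

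**Problem (P2).** Minimize $J=\limsup_{T\to\infty}\frac1T\mathbb E\sum_{t=1}^T\ell_t$ over linear strategies. Denote the infimum by $J^*$.

In (P2) we assume that $(A,B)$ and $(A,\Sigma_w^{1/2})$ are stabilizable and that $(C,A)$ and $(Q^{1/2},A)$ are detectable. We also take $\Sigma_x$ to be the steady state prediction covariance of the Kalman filter.

## III. Main results

### A. The sub-problem with fixed local gains

We first recall the centralized solution [13]. With $S_{T+1}=0$ and $P_1=\Sigma_x$, define
$$\Omega_t=R+B^\top S_{t+1}B,\quad L_t=-\Omega_t^{-1}B^\top S_{t+1}A,\quad S_t=Q+A^\top S_{t+1}A-L_t^\top\Omega_tL_t,$$
$$\Sigma_t=CP_tC^\top+\Sigma_v,\quad F_t=P_tC^\top\Sigma_t^{-1},\quad P_{t+1}=A(P_t-F_t\Sigma_tF_t^\top)A^\top+\Sigma_w .$$
The Kalman filter is
$$\hat X_t=A\hat X_{t-1}+BU_{t-1}+F_t\nu_t,\qquad \nu_t=Y_t-C(A\hat X_{t-1}+BU_{t-1}).\tag{1}$$
The innovations $\nu_t\sim\mathcal N(0,\Sigma_t)$ are independent and do not depend on the strategy. If $J^c_T$ denotes the optimal centralized cost, then every linear strategy satisfies
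$$\mathbb E\sum_{t=1}^T\ell_t=J^c_T+\sum_{t=1}^T\mathbb E\,|U_t-L_t\hat X_t|^2_{\Omega_t}.\tag{2}$$

Under a linear strategy, $\hat X_t$, $Y_t$ and $U_t$ are linear in $\nu_{1:t}$. Let $x_{t,s}$, $y_{t,s}$ and $u_{t,s}$ be their matrix coefficients on $\nu_s$. By (1), $x_{s,s}=F_s$ and $y_{s,s}=I$, and for $t\ge s$,
$$u_{t,s}=\sum_{\tau=s}^tK_{t,\tau}\,y_{\tau,s},\qquad x_{t+1,s}=Ax_{t,s}+Bu_{t,s},\qquad y_{t+1,s}=Cx_{t+1,s}.\tag{3}$$
For $t-s<k$, this recursion involves only local gains. Put $e_{t,s}=u_{t,s}-L_tx_{t,s}$ and
$$\varphi_s=\sum_{t=s}^{\min(s+k-1,T)}\operatorname{Tr}\big(\Omega_t\,e_{t,s}\,\Sigma_s\,e_{t,s}^\top\big),\qquad \Phi_T(\theta)=\sum_{s=1}^T\varphi_s .\tag{4}$$
Thus $\varphi_s$ is a polynomial of degree at most $2k$ in $\theta_s,\dots,\theta_{s+k-1}$. It is the cost caused by $\nu_s$ before $\nu_s$ becomes common knowledge.

**Theorem 1 (Separation).** *Among linear strategies with local gains $\theta$, the least cost in (P1) is $J_T^c+\Phi_T(\theta)$. It is attained by*
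$$U_t=L_t\xi_t+\sum_{\tau=t-k+1}^{t}K_{t,\tau}\big(Y_\tau-\hat Y_{\tau|t}\big),\tag{5}$$
*where $\xi_1=0$ and*
$$\xi_{t+1}=(A+BL_t)\xi_t+x_{t+1,t+1-k}\,\nu_{t+1-k},\qquad \hat Y_{\tau|t}=C\xi_\tau+\sum_{s=\tau-k+1}^{t-k}y_{\tau,s}\nu_s .$$

*Proof.* Since the innovations are independent, the sum in (2) equals $\sum_{s\le t}\operatorname{Tr}(\Omega_te_{t,s}\Sigma_se_{t,s}^\top)$. The terms with $t-s<k$ add up to $\Phi_T(\theta)$ and the others are nonnegative. This gives the lower bound.

Every controller can compute $\nu_{1:t-k}$ by running (1) on the shared data, and hence can compute $\xi_t$ and $\hat Y_{\tau|t}$. So (5) is an admissible linear strategy with local gains $\theta$. We claim that, with sums over $t-k<s\le t$,
$$\hat X_t=\xi_t+\sum_sx_{t,s}\nu_s,\qquad Y_t=C\xi_t+\sum_sy_{t,s}\nu_s,\qquad U_t=L_t\xi_t+\sum_su_{t,s}\nu_s .$$

The first two identities hold at $t=1$. If the second holds up to time $t$, then $Y_\tau-\hat Y_{\tau|t}=\sum_{s=t-k+1}^\tau y_{\tau,s}\nu_s$. Substituting this in (5) and using (3) gives the third identity at time $t$. Then
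$$A\hat X_t+BU_t=\xi_{t+1}+\sum_{s=t-k+2}^tx_{t+1,s}\nu_s,$$
and (1) gives the first two identities at time $t+1$. The claim follows by induction.

Consequently $U_t-L_t\hat X_t=\sum_{t-k<s\le t}e_{t,s}\nu_s$, so the bound is attained. ∎

To optimize the local gains we need to confine them to a known compact set. Let $\Lambda\ge2$ bound the spectral norms of $A,B,C,L_t,F_t,\Omega_t^{\pm1}$ and $\Sigma_t^{\pm1}$. Throughout this section and Appendix A, $c$ denotes a constant that depends only on $k,d_u,d_y$ and may change from line to line.

**Lemma 1.** *The function $\Phi_T$ has a minimizer. There is a radius $\rho=\Lambda^c$, independent of $T$ and $d_x$, such that every minimizer satisfies $\|\theta_t\|\le\rho$ for all $t$. On the ball $\mathcal B$ of this radius, each $\varphi_s$ and its Lipschitz constant are at most $\Lambda^c$.*

See Appendix A for a proof.

### B. Characterization over an infinite horizon

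In (P2), use the stabilizing solutions of the algebraic Riccati equations in (3)–(5). Then $A+BL$ is stable, and every complete window has the same polynomial cost $\varphi(\theta_s,\dots,\theta_{s+k-1})$. Let $J^c$ be the centralized average cost and let $v_T=\min\Phi_T$.

**Theorem 2.** *The limit $e^*=\lim v_T/T$ exists, and $J^*=J^c+e^*$. Moreover:*

1. *There is a Lipschitz function $h$ on $\mathcal B^{k-1}$ such that*
$$e^*+h(\theta_1,\dots,\theta_{k-1})=\min_{\theta_k\in\mathcal B}\big[\varphi(\theta_1,\dots,\theta_k)+h(\theta_2,\dots,\theta_k)\big].\tag{6}$$
*Choosing successive local gains as minimizers in (6) and using (5) gives a best linear strategy.*

2. *The best time-invariant linear cost, over controllers of any order, is $J^c+\min_\theta\varphi(\theta,\dots,\theta)$. It is attained by (5) with constant local gains.*

*Proof.* In steady state, the right side of (2) becomes
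$$TJ^c+\mathbb E|X_1|_S^2-\mathbb E|X_{T+1}|^2_S+\sum_{t\le T}\mathbb E|U_t-L\hat X_t|_\Omega^2 .$$
Choose $H$ such that $A-HQ^{1/2}$ is stable, and write
$$X_{t+1}=(A-HQ^{1/2})X_t+HQ^{1/2}X_t+BU_t+W_t.$$
If $J<\infty$, this shows that $\sum_{t\le T}\mathbb E|X_t|^2=O(T)$. Hence $\mathbb E|X_{T+1}|^2$ is bounded along a subsequence. The lower bound in Theorem 1 now gives, for every linear strategy,
$$J\ \ge\ J^c+\liminf_{T\to\infty}\Phi_T(\theta)/T.\tag{7}$$
Conversely, if $\theta$ is bounded, then $\xi_t$ and $X_t$ have bounded second moments under (5), because $A+BL$ is stable. That strategy has cost $J^c+\limsup\Phi_T(\theta)/T$.

For $\beta<1$, let $h_\beta(\theta_1,\dots,\theta_{k-1})$ be the least $\beta$-discounted sum of $\varphi$ over continuations in $\mathcal B$. Its arguments enter only the first $k-1$ terms, so the functions $h_\beta$ are uniformly Lipschitz. Along a sequence $\beta\to1$, therefore, $h_\beta-h_\beta(0)$ converges uniformly to some $h$ and $(1-\beta)h_\beta(0)$ converges to some $e$. Passing to the limit in the discounted Bellman equation gives (6) with $e$ in place of $e^*$.

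Iterating (6) shows that the least sum of $T$ window costs over sequences in $\mathcal B$ is $Te+O(1)$. The sequences generated by (6) achieve this. By Lemma 1, $v_T=Te+O(1)$ as well, so $e^*=e$. Together with (7), this proves the formula for $J^*$ and part 1.

Part 2 follows from (7) and the converse applied to constant $\theta$. The minimum exists by bound (b) of Appendix A. ∎

### C. Computation of the best linear strategies

**Theorem 3.** *Fix $k,d_u,d_y$, and let $0<\varepsilon<1$. Suppose the two centralized Riccati equations have been solved.*

1. *A strategy for (P1) whose cost is within $\varepsilon T$ of the best linear cost can be computed in $T d_x^2(\Lambda/\varepsilon)^c$ arithmetic operations.*
2. *A periodic strategy for (P2) with period at most $\Lambda^c/\varepsilon$ and cost at most $J^*+\varepsilon$ can be computed in $d_x^2(\Lambda/\varepsilon)^c$ arithmetic operations.*

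*Proof.* Take a grid in $\mathcal B$ of mesh $\varepsilon/\Lambda^c$. It has at most $(\Lambda/\varepsilon)^c$ points. By Lemma 1, rounding a minimizer of $\Phi_T$ to this grid changes each $\varphi_s$ by at most $\varepsilon/2$. Minimizing $\Phi_T$ over the grid is a shortest path problem with $T$ layers, whose nodes record the last $k-1$ local gains. Each edge weight is evaluated from (3)–(4) in $cd_x^2$ operations. This proves part 1.

For part 2, dropping the terms $e_{t,s}$ with $s\le T<t$ shows that $v_{T+T'}\ge v_T+v_{T'}$. Hence $v_T\le Te^*$. Let $M=\Lambda^c$ bound $\varphi$ on $\mathcal B$, and take $T=\lceil2kM/\varepsilon\rceil$. Repeat the grid minimizer periodically. Completing the truncated windows adds at most $kM$ per period. The mean window cost is thus at most
$$v_T/T+\varepsilon/2+kM/T\le e^*+\varepsilon. \qquad∎$$

### D. Comparison with earlier work

Fixing the local gains is the idea of [1], and Corollary 1 there already uses a Kalman filter that does not depend on them. The centralized gain $L$ on the common estimate appears in [9], [10]. The decomposition into a centralized cost and a finite window cost is known in the convex cases [4], [5], [8].

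Theorem 1 shows that this decomposition does not need convexity. What remains is the ground state problem for a one-dimensional chain with interactions of finite range. Equation (6) is the analogue of the equations of [14], [15] for such chains. The next section shows which chains can occur.

## IV. Two controllers that signal through the plant

### A. Relay plants

Take two controllers with $k_{12}=k_{21}=k$. Choose $0<\eta<1$ and matrices $\Pi_r,\Gamma_r$ for $1\le r<k$. Let $D_t\sim\mathcal N(0,(1-\eta)I)$ and $V_t\sim\mathcal N(0,\eta I)$ be independent white noises, and set
$$Y_t=D_t+\sum_r\Pi_rU_{t-r}+V_t,\qquad E_t=U_t-(1-\eta)^{-2}\sum_r\Gamma_rD_{t-r},$$
$$\ell_t=(1-\eta)|E_{t-1}|^2+\eta|U_t|^2 .$$
Each controller must reproduce signals that it has not yet been sent, and $\Pi$ is the only channel available.

Take the state $\operatorname{vec}(D_{t-k+1:t},U_{t-k+1:t-1},E_{t-1})$. This gives a plant of the form in Section II with nilpotent $A$, so the stabilizability and detectability assumptions hold. As always in (P2), we start the filter in steady state.

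Write $\bar D_t=\sum_r\Gamma_rD_{t-r}$. Completing the square gives
$$(1-\eta)|E_t|^2+\eta|U_t|^2=\big|U_t-(1-\eta)^{-1}\bar D_t\big|^2+\eta(1-\eta)^{-3}|\bar D_t|^2 .$$
So $\Omega=I$ and $LX_t=(1-\eta)^{-1}\bar D_t$. The innovation is $\nu_t=D_t+V_t$, with $\Sigma=I$, and the estimate of $D_t$ is $(1-\eta)\nu_t$. It follows that $L\hat X_t=\sum_r\Gamma_r\nu_{t-r}$. With $\Gamma_0=0$, we obtain
$$J^c=\big((1-\eta)^{-2}-1\big)\sum_r\|\Gamma_r\|^2,\qquad \varphi_s=\sum_{r=0}^{k-1}\|u_{s+r,s}-\Gamma_r\|^2 .\tag{8}$$
In (3), we now have $y_{t,s}=\sum_r\Pi_ru_{t-r,s}$ for $t>s$, where $u_{\tau,s}=0$ for $\tau<s$.

### B. Periodic strategies are not optimal

Let $k=2$, and give each controller two sensors and two actuators. Let $O$ be the plane rotation with cosine $3/5$ and sine $4/5$. No positive power of $O$ is the identity. For $\lambda\ge1$, take
$$\Pi_1=\lambda\begin{bmatrix}0&I\\I&0\end{bmatrix},\qquad \Gamma_1=\lambda\begin{bmatrix}0&O\\I&0\end{bmatrix},$$
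and choose $\eta$ so small that $J^c\le1$.

**Theorem 4.** *For these plants $J^*\le5$, and no best linear strategy has periodic local gains. For every $p$ and $M$ there is a $\lambda$ such that every linear strategy whose local gains have period at most $p$ costs at least $M$.*

*Proof.* Write $K_{t,t}=\operatorname{diag}(G^1_t,G^2_t)$. By (8),
$$\varphi_t=\|G^1_t\|^2+\|G^2_t\|^2+\|K_{t+1,t}\|^2+\lambda^2\|G^2_{t+1}G^1_t-I\|^2+\lambda^2\|G^1_{t+1}G^2_t-O\|^2 .$$
Put $\kappa=1-1/(2\lambda^2)$. For $2\times2$ matrices $G,G'$ and any orthogonal $O'$, expanding the squares gives
$$\tfrac12\|G\|^2+\tfrac12\|G'\|^2+\lambda^2\|G'G-O'\|^2=\tfrac12\|G'-O'G^\top\|^2+\lambda^2\|G'G-\kappa O'\|^2+2-\tfrac1{2\lambda^2}.$$
Apply this identity to both products in $\varphi_t$. Every bounded sequence of gains then has mean window cost at least $4-\lambda^{-2}$.

Equality holds for $K_{t+1,t}=0$, $G^1_t=\sqrt\kappa\,O^{t/2}$ and $G^2_{t+1}=(G^1_t)^\top$. Since $e^*$ is attained by a bounded sequence, $J^*=J^c+4-\lambda^{-2}\le5$.

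By (7), a periodic sequence can be optimal only if all the squares vanish. In that case $G^1_t$ is invertible and $G^1_{t+2}=OG^1_t$, which contradicts periodicity.

Finally, suppose that sequences of some fixed period had bounded mean window cost along a sequence $\lambda\to\infty$. Their gains would be bounded. A limit would be periodic and would satisfy $G^2_{t+1}G^1_t=I$ and $G^1_{t+1}G^2_t=O$. Again $G^1_{t+2}=OG^1_t$ with $G^1_t$ invertible, a contradiction. The last assertion now follows from (7). ∎

The same computation with scalar gains and $O=-1$ shows that time-invariant strategies can lose an arbitrary factor even when each controller has one sensor and one actuator.

### C. The exact problem is undecidable

Relay plants can impose bilinear equations on the sequence of gains. The following lemma shows that such equations are expressive enough to encode computation.

**Lemma 2.** *There are absolute constants $d$ and $N$ for which the following problem is undecidable. Given rational $d\times d$ matrices $M_j$ and rational numbers $c_j$, $1\le j\le N$, decide whether there is an infinite sequence of unit vectors $z_t\in\mathbb R^d$ with*
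$$z_{t+j}^\top M_jz_t=c_j\qquad\text{for all } t \text{ and all } 1\le j\le N.\tag{9}$$

See Appendix B for a proof.

**Theorem 5.** *There are a fixed delay and fixed dimensions for which no algorithm decides, given a two-controller plant with rational data and a rational number $\gamma$, whether $J^*\le\gamma$.*

*Proof.* Given (9), take $k=N+2$ and $\eta=1/2$. Controller 1 has one sensor and $d$ actuators. Controller 2 has $d$ sensors and one actuator. Only the $(2,1)$ blocks of $\Pi_r$ and $\Gamma_r$ are nonzero, and we denote these blocks by the same symbols:
$$\Pi_1=I,\qquad \Gamma_1=2,\qquad \Pi_{j+1}=M_j,\qquad\Gamma_{j+1}=c_j\quad(1\le j\le N).$$

Write the diagonal blocks of $K_{t,s}$ as a column $a_{t,s}$ and a row $b_{t,s}^\top$. For $t-s<k$, the diagonal blocks of $u_{t,s}$ are $a_{t,s}$ and $b_{t,s}^\top$. Its $(1,2)$ block is zero, and its $(2,1)$ block is
$$g_{t,s}=\sum_{s\le\sigma<\tau\le t}b_{t,\tau}^\top\,\Pi_{\tau-\sigma}\,a_{\sigma,s}.$$
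Abbreviate $a_s=a_{s,s}$ and $b_s=b_{s,s}$, so that $g_{s+1,s}=b_{s+1}^\top a_s$. We use the identity
$$|a|^2+|b|^2+(b^\top a-2)^2=3+|a-b|^2+(b^\top a-1)^2.$$
With it, (8) becomes
$$\begin{aligned}\varphi_s+|b_{s+1}|^2-|b_s|^2=3&+|a_s-b_{s+1}|^2+(b_{s+1}^\top a_s-1)^2\\&+\sum_{r=1}^{k-1}\big(|a_{s+r,s}|^2+|b_{s+r,s}|^2\big)+\sum_{r=2}^{k-1}(g_{s+r,s}-\Gamma_r)^2 .\end{aligned}\tag{10}$$
The extra terms on the left telescope. Since $e^*$ is attained by a bounded sequence, $e^*\ge3$.

If (9) has a solution, take $a_s=b_{s+1}=z_s$ and let all other local gains be zero. Then $g_{s+j+1,s}=z_{s+j}^\top M_jz_s$, every square in (10) vanishes, and $e^*=3$.

Conversely, suppose that $e^*=3$. Along a bounded optimal sequence, the squares in (10) have mean zero. So for each $m$ there are $m$ consecutive times over which they sum to less than $1/m$. Shift these stretches to the origin and pass to a diagonal subsequence. In the limit, all squares vanish at all times. After finitely many initial times are discarded, $z_s=a_s=b_{s+1}$ is a unit vector, all other local gains are zero, and (9) holds.

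Thus (9) is solvable if and only if $J^*\le J^c+3$. The number $J^c$ is rational by (8), so Lemma 2 completes the proof. ∎

**Corollary 1.** *For these dimensions, $J^*$ cannot be defined from the plant data by any finite system of polynomial equations and inequalities with rational coefficients, even with auxiliary real unknowns and optimization over them.*

*Proof.* Such a definition would make $J^*\le\gamma$ decidable by Tarski's theorem [18]. ∎

In particular, no finite system of coupled algebraic Riccati equations solves (P2) in general. In contrast, (P1) and the time-invariant version of (P2) are polynomial minimizations, by Theorems 1 and 2.

## V. General partial history sharing

In the general model of [1], [19], some data may never be shared. Controller $i$ uses
$$U^i_t=K^i_tZ_{1:t-1}+G^i_tY^i_t+H^i_tM^i_t,$$
where $M^i_t$ is its local memory and $Z_t$ is the increment of the shared memory. We assume that the protocol is time-invariant: each coordinate of $M^i_t$ and $Z_t$ is a fixed coordinate of $Y$ or $U$ at a fixed lag. This includes the control sharing and one-sided sharing models of [1].

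In this section $\Sigma_x$ and $\Sigma_v$ are arbitrary, and we assume $q=\lambda_{\min}(Q)>0$ and $\sigma=\lambda_{\min}(\Sigma_w)>0$. Let $\gamma_N$ be the infimum of the cost per step over linear strategies for horizon $N$, when $X_1\sim\mathcal N(0,\Sigma_w)$. Put $\kappa_N=\gamma_N/(q\sigma)$, which is at least $1$.

**Theorem 6.** *For every $N$, $\gamma_N\le J^*$. If $N>512\kappa_N$, the infimum of $J$ over periodic linear strategies is at most*
$$\gamma_N\big(1+44(\kappa_N/N)^{1/3}\big).$$
*Consequently, whenever $J^*$ is finite, it equals $\lim\gamma_N$, it is approached by periodic strategies, and it can be computed to any accuracy from rational data.*

*Proof.* Group the noises as $\omega_s=(W_{s-1},V_s)$, with $X_1$ in place of $W_0$. For a linear strategy, let $c(t,s)\ge0$ be the contribution of $\omega_s$ to $\mathbb E\ell_t$. By independence, $\mathbb E\ell_t=\sum_{s\le t}c(t,s)$.

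If all noises before a time $s\ge2$ are set to zero, the strategy acts on $[s,s+N)$ as a strategy for horizon $N$. Summing over disjoint blocks gives $J^*\ge\gamma_N$.

For the upper bound, take a strategy for horizon $N$ with total cost $\mathcal V=N\gamma$, where $\gamma$ is close to $\gamma_N$. Set
$$\kappa=\gamma/(q\sigma),\qquad \delta=(\kappa/N)^{1/3}\le1/8,\qquad m=\lceil\delta N\rceil\le2\delta N.$$
Then $\mathcal V/(m^2q\sigma)\le\delta$. Averaging over all pairs $s\le m$ and $t>N-m$, we find one pair with
$$\sum_{t'}c(t',s)\le\frac{3\mathcal V}m,\qquad \sum_{s'}c(t,s')\le\frac{3\mathcal V}m,\qquad c(t,s)\le\frac{3\mathcal V}{m^2}.$$

Repeat the gains of the times $s,\dots,t-1$ periodically. Within each period, replace by zero all data that predate that period. This is an admissible strategy, and the state at the start of a period plays the role of $W_{s-1}$.

Over one period, this state is multiplied by a matrix $\Psi$ with $|\Psi|^2\le c(t,s)/(q\sigma)\le3\delta<1/2$. Independent noise with second moment at most $3\mathcal V/(mq)$ is then added. So the second moment of the state at the start of a period is asymptotically at most $6\mathcal V/(mq)$.

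The cost that this state causes within a period is a quadratic form of norm at most $3\mathcal V/(m\sigma)$. The other noises contribute at most $\mathcal V$. Hence a period costs asymptotically at most $\mathcal V(1+18\delta)$. Its length is at least $(1-4\delta)N$, which gives $J\le\gamma(1+44\delta)$. Now let $\gamma\to\gamma_N$.

If $J^*<\infty$, then $\kappa_N$ is bounded and the two bounds converge to each other. Each $\gamma_N$ is the infimum of a polynomial in finitely many gains, so it can be computed to any accuracy [18]. ∎

## VI. Conclusion

For delayed sharing, the best linear strategy consists of the centralized Kalman filter, the centralized regulator, and local gains generated by a deterministic dynamic program. This structure permits efficient global approximation. It also shows that the infinite horizon problem can have aperiodic solutions and admits no exact algorithm.

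The results concern linear strategies only. The exponent in Theorem 3 grows with the delay and with the numbers of sensors and actuators, and Theorem 6 gives no efficient algorithm for general partial history sharing. We do not know whether Theorem 5 holds for two controllers with a two-step delay.

## Appendix A: Proof of Lemma 1

We use two bounds.

(a) If the gains in the window of $\varphi_s$ have norm at most $r$, then $\varphi_s$ and its gradient are at most $(\Lambda(1+r))^c$. This is immediate from (3) and (4).

(b) If $\varphi_s\le M$ for $t-k<s\le t$, then $\|\theta_t\|\le(\Lambda(1+M))^c$.

To prove (b), note that $\|e_{\tau,s}\|\le\Lambda\sqrt M$ for $t-k<s\le\tau\le t$. The relations
$$x_{\tau+1,s}=(A+BL_\tau)x_{\tau,s}+Be_{\tau,s},\qquad u_{\tau,s}=L_\tau x_{\tau,s}+e_{\tau,s}$$
then bound the corresponding $x_{\tau,s}$, $y_{\tau,s}$ and $u_{\tau,s}$. Finally,
$$K_{t,s}=u_{t,s}-\sum_{\tau=s+1}^tK_{t,\tau}y_{\tau,s},$$
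and downward induction from $s=t$ bounds the local gains.

By (b), $\Phi_T$ is coercive, so it has a minimizer. Fix one, and set $\varphi_s=0$ outside $[1,T]$. Let $\alpha=\Lambda^c\ge1$ bound every $\varphi_s$ at zero gains. Call $s$ *bad* if $\varphi_s>10k\alpha$. Call an integer $t$ *tame* if no bad $s$ satisfies $|s-t|\le2k$.

By (b), all gains within $k$ steps of a tame time have norm at most $\Lambda^c$. By (a), any window whose gains are of this size costs at most some $M_1=\Lambda^c$.

Let $t<t'$ be consecutive tame times, with $l=t'-t\ge2$. Replace the gains strictly between them by zero. Only the windows with $t-k+1<s<t'$ change. At most $l$ of these now have all gains zero, and the at most $2k$ others cost at most $M_1$ each. By optimality, the original costs satisfy
$$\sum_{t-k+1<s<t'}\varphi_s\le l\alpha+2kM_1 .\tag{11}$$

Each of the $l-1$ times between $t$ and $t'$ is within $2k$ of a bad index. That index lies between $t$ and $t'$, because both are tame. One bad index accounts for at most $4k+1\le5k$ times. The left side of (11) is therefore at least $2\alpha(l-1)$. Hence $l\alpha\le2\alpha+2kM_1$, and the left side of (11) is at most $2\alpha+4kM_1$.

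Every bad index lies between two consecutive tame times. So $\varphi_s\le\Lambda^c$ for all $s$. Bound (b) now gives the radius $\rho$, and (a) gives the remaining assertion. ∎

## Appendix B: Proof of Lemma 2

Hooper [16] proved that it is undecidable whether a given Turing machine has a configuration, with arbitrary infinite tape contents, from which it never halts. Call such a machine *immortal*. The use of this theorem with tapes encoded as real numbers follows [17]. The additional work here is to keep all dimensions fixed and to reach the form (9).

*Step 1: Moves of the machine.* Number the states and symbols by integers in $[0,K)$, where $K\ge2$. An instruction is a tuple $(q,a,q',a',f)$, listing the state, the symbol read, the new state, the symbol written and a direction $f\in\{0,1\}$. Give it the code
$$u=q+Ka+K^2q'+K^3a'+K^4f.$$
We store the instruction table by Gödel's coding. With $b=(K^5)!$, the numbers $1+(u+1)b$ for $0\le u<K^5$ are pairwise coprime. Let $P$ be their product over the codes of the machine's instructions. A tuple is then an instruction exactly when
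$$w\,(1+(u+1)b)=P\tag{12}$$
for some integer $w\in[0,P]$.

Represent a configuration by the state, the scanned symbol, and two numbers $l,r\in[0,1]$. These encode the two half-tapes in base $2K$, with digit $2e$ for symbol $e$.

A *move* uses seven integers $(q,a,q',a',f,e,w)$ that lie in their stated ranges and satisfy (12). The current state and symbol must be $(q,a)$, and the next ones are $(q',e)$. If $f=0$, the new half-tapes $l',r'\in[0,1]$ must satisfy
$$2Kl'=2a'+l,\qquad 2Kr=2e+r'.$$
If $f=1$, the roles of the two sides are exchanged.

An immortal machine gives an infinite sequence of moves. Conversely, the intervals $[2e,2e+1]$ are disjoint, so a digit written on a half-tape is read back correctly. Given an infinite sequence of moves, the symbols read on first visits therefore define a tape on which the machine never halts.

*Step 2: Producing the integers.* Let $B_0=\max(K,P)$. Add a clock and seven counters, all of them real variables in $[0,B_0]$. Allow two kinds of step.

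- A *counting step* raises the clock by $1$, raises each counter by $0$ or $1$, and preserves the configuration.
- A *moving step* performs a move with the counters as its seven integers, and resets the clock and counters to zero.

The clock forces infinitely many moving steps in any infinite sequence. After the first of them the counters are integers, and all integer values in $[0,B_0]$ can be produced. So an infinite sequence of steps exists if and only if the machine is immortal.

*Step 3: Quadratic equations.* A step is described by a fixed formula built from polynomial equations and non-strict inequalities using "and" and "or". Only its coefficients depend on the machine.

Replace inequalities by equations with squared slack variables, conjunctions by sums of squares, and disjunctions by products. Introduce variables for intermediate products to reduce all degrees to two. The new variables can be chosen within computable bounds.

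After rescaling and adding one more slack coordinate, we have a fixed number of rational equations of degree at most two in consecutive unit vectors $w_t,w_{t+1}$ of fixed dimension. Put $v_t=\operatorname{vec}(1,w_t)/\sqrt2$, with first coordinate $v_t^0$. Impose $(v_t^0)^2=v_t^0v_{t+1}^0=1/2$, and use $v^0_t$ to homogenize the other equations.

The result is a fixed number $m$ of equations, each setting a rational quadratic form in $\operatorname{vec}(v_t,v_{t+1})$ equal to a rational constant. They have an infinite solution in unit vectors if and only if the machine is immortal.

*Step 4: One equation per time lag.* Let $N=m+2$ and $\mu=1/(N+1)$. Divide $z_t$ into blocks $z_t^0,\dots,z_t^N$, with the intended values $z^i_t=\sqrt\mu\,v_{t+i}$. At lags $1$ and $N$, impose
$$\sum_{i=0}^{N-1}\langle z^i_{t+1},z^{i+1}_t\rangle=1-\mu,\qquad \langle z^0_{t+N},z^N_t\rangle=\mu .\tag{13}$$

For $2\le j\le N-1$, the vectors $\operatorname{vec}(z^{N-1}_t,z^N_t)$ and $\operatorname{vec}(z^{N-1-j}_{t+j},z^{N-j}_{t+j})$ have the same intended value, namely $\sqrt\mu\operatorname{vec}(v_{t+N-1},v_{t+N})$. At lag $j$, impose the $(j-1)$th equation of Step 3, written as a bilinear form in these two vectors, with its constant multiplied by $\mu$.

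This system has the form (9), and every solution $(v_t)$ of Step 3 gives a solution of it.

Conversely, let unit vectors $z_t$ solve the system. By (13),
$$\sum_{i=0}^{N-1}|z^i_{t+1}-z_t^{i+1}|^2=2\mu-|z^N_{t+1}|^2-|z^0_t|^2,\qquad |z^0_{t+N}-z^N_t|^2=|z^0_{t+N}|^2+|z^N_t|^2-2\mu .$$
Add these identities and sum over $t$. The right sides telescope to a bounded quantity, so the left sides tend to zero.

By compactness, a sequence of shifts of $(z_t)$ converges to a solution for which both left sides vanish identically. This solution has the form $z^i_t=\sqrt\mu\,v_{t+i}$. The second equation in (13) gives $|v_{t+N}|=1$, and the remaining lags give the equations of Step 3 for all large $t$. The machine is therefore immortal. ∎
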